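# Bulk scattering without a connected entanglement wedge in four and more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The connected wedge theorem concerns four boundary points of an asymptotically anti-de Sitter spacetime which admit two-to-two scattering in the bulk but not on the boundary. It asserts that two boundary regions determined by these points have a connected entanglement wedge. It is proved in three bulk dimensions, and its validity in higher dimensions has been an open question. We show that it fails in every bulk dimension at least four. The counterexamples are smooth, periodic in time and arbitrarily close to global anti-de Sitter space, and they obey the null curvature condition.

The scattering is made possible by the time advance due to a gravitational wave. The disconnected extremal surface is shown to be minimal by means of a conserved flux on an explicit Lipschitz achronal slice.

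## 1 Introduction

**Holographic scattering.** Let $c_1,c_2,r_1,r_2$ be points on the conformal boundary of an asymptotically anti-de Sitter (AdS) spacetime. Write $J^\pm$ for causal futures and pasts in the bulk, and $\hat J^\pm$ for those within the boundary. The **scattering region** and the **decision regions** are
$$
J=J^+(c_1)\cap J^+(c_2)\cap J^-(r_1)\cap J^-(r_2),\qquad V_i=\hat J^+(c_i)\cap\hat J^-(r_1)\cap\hat J^-(r_2).
$$
The configuration is called **bulk-only** if $J$ has interior points while $V_1\cap V_2=\emptyset$.

**The connected wedge theorem.** May [1] conjectured, on grounds of quantum information theory, that in a bulk-only configuration the mutual information $I(V_1:V_2)$ is positive at order $1/G_N$. Geometrically this says that the Hubeny–Rangamani–Takayanagi (HRT) surface [9] of $V_1\cup V_2$ is never the union of the HRT surfaces of $V_1$ and $V_2$. May, Penington and Sorce [2] derived this from the null curvature condition and Wall's maximin description [10] of HRT surfaces. For extensions and refinements see [3, 5, 6, 7, 8].

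**The question of the dimension.** The theorem was first stated in all dimensions. May, Sorce and Yoshida [3] pointed out that the proof works in three bulk dimensions only. They exhibited a counterexample to a naive variant with three outputs, and asked whether the theorem itself holds above three dimensions. There pure AdS has no bulk-only configuration of four points [2, sec. 5.2]. The tests with extended regions in [4, sec. 4.3] produced no counterexample.

**Result.** The answer is negative. In every bulk dimension $d+1\ge4$, Theorem (17) provides a spacetime obeying the null curvature condition and a bulk-only configuration for which $I(V_1:V_2)$ vanishes at order $1/G_N$. The spacetime has the topology and the conformal boundary of global AdS, and it has no singularities. The required maximin surfaces are constructed, so their existence is not an assumption.

**A conserved flux.** In sec. 3 we work in pure AdS, with four points which just fail to scatter. We construct an achronal slice through the disconnected extremal surface and a conserved flux on the slice which this surface saturates. Certifying minimality in this way is the method of calibrations, or bit threads [12]. Our flux has spare capacity near one point $q$, so the metric may be changed there.

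**Time advance.** The null curvature condition excludes shortcuts through the bulk between two boundary points [11]. It does not exclude an advance of a process whose legs change direction. In sec. 4 we compute this advance for explicit linear gravitational waves. It is governed by an expression of the form of Weinberg's soft factor [16]. The waves can be concentrated, with arbitrarily small error, near a light ray through $q$.

**The null curvature condition.** This error and the nonlinear terms have to be dominated by matter. In sec. 5 the matter is supplied by a superposition of AdS shock waves [14, 15], which can only increase areas, and by a conformal factor which touches the slice only near $q$. The three parts are joined in sec. 6.

## 2 Notation and basic notions

**Anti-de Sitter space.** Throughout, $d\ge3$. Vectors of $\mathbb R^{2,d}$ are written $X=(s,t;x,y,z)$ with $z\in\mathbb R^{d-2}$, and $X\cdot X=-s^2-t^2+x^2+y^2+|z|^2$. The universal cover $M$ of the quadric $X\cdot X=-1$ is parametrized by
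$$
X=\rho^{-1}(\cos\tau,\sin\tau;\omega),\qquad \tau\in\mathbb R,\quad\omega\in\mathbb R^d,\quad\rho^2+|\omega|^2=1,\quad\rho>0 .
$$
Its metric is $g_0=\rho^{-2}\bar g$, where $\bar g=-d\tau^2+g_{S^d}$. Adding the boundary $\rho=0$ gives $\bar M$, the product of $\mathbb R$ with a closed hemisphere. Homogeneous inequalities such as $x<t$ are read on $\bar M$ as inequalities for $\rho X$.

The antipodal map is $\iota(\tau,\omega)=(\tau+\pi,-\omega)$. Null geodesics are straight lines of $\mathbb R^{2,d}$. For constant vectors $A,B$,
$$
g_0\big(\nabla(X\cdot A),\nabla(X\cdot B)\big)=A\cdot B+(X\cdot A)(X\cdot B).\tag{2.1}
$$

**Light cones.** A boundary point $(\tau',m)$, $m\in S^{d-1}$, determines the null vector $Z=Z(\tau',m)=(\cos\tau',\sin\tau';m)$, and
$$
\rho\,X\cdot Z=\omega\cdot m-\cos(\tau-\tau').\tag{2.2}
$$
Put
$$
D_m=\arccos(\omega\cdot m),\qquad u_m=\tau-D_m,\qquad\sigma_m=\rho/\sin D_m\in[\rho,1].
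$$
The **cone** of $(\tau',m)$ is the null hypersurface $\{u_m=\tau'\}$. It refocuses at $\iota(\tau',m)$. Its points are $X=X_0+\lambda Z$ with $\lambda\in\mathbb R$ and $X_0$ in the totally geodesic hyperbolic space $\mathbb H^{d-1}$ cut out by $D_m=\pi/2$. On the cone $\sigma_m\lambda=\cot D_m$, and $1/\sigma_m$ is the hyperbolic cosine of the distance of $X_0$ from the centre of $\mathbb H^{d-1}$. The Laplacian of $\mathbb H^{d-1}$ is denoted by $\Delta$.

**Perturbations.** Tensors are measured with the Riemannian metric $\rho^{-2}(d\tau^2+g_{S^d})$, while $\nabla$ is the connection of $g_0$. We write $|H|_2=|H|+|\nabla H|+|\nabla^2H|$. The linearized Einstein operator is
$$
\mathcal LH=\tfrac{\partial}{\partial\eta}\big|_{\eta=0}\operatorname{Ric}(g_0+\eta H)+d\cdot H .
$$
The **null curvature condition** requires $\operatorname{Ric}(\ell,\ell)\ge0$ for all null vectors $\ell$. The letters $c,C$ denote positive constants which may change from line to line.

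**HRT surfaces.** A **slice** is an achronal graph $\tau=T(\omega)$ of a Lipschitz function on the whole hemisphere. It may have null portions. A spacelike surface of codimension two is **extremal** if its mean curvature vector vanishes.

**(1) Definition.** An extremal surface $\gamma$ is an **HRT surface** for a boundary domain of dependence $V$ if there is a slice $\Sigma\supset\gamma$ such that

- (a) $\gamma$ bounds a region of $\Sigma$ whose trace on the boundary is a Cauchy surface of $V$;
- (b) no homologous Lipschitz surface in $\Sigma$ which agrees with $\gamma$ outside a compact set has less area within that set.

This is the maximin property of [10]. Under the null curvature condition, every extremal surface has on each slice through its anchor a homologous representative of no larger area [10]. So a surface as in (1) is maximin, and it has the least area among the extremal surfaces for $V$. The proof in [2, 3] shows, for $d=2$ and a bulk-only configuration, that the union of the HRT surfaces of $V_1$ and $V_2$ violates (b) on every slice.

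**The four points.** Let $e_x,e_y\in\mathbb R^d$ be the unit vectors along the $x$- and $y$-axes. For $0\le\varepsilon<\pi/4$ put
$$
c_{1,2}=(-\tfrac\pi2+\varepsilon,\mp e_x),\qquad r_{1,2}=(\tfrac\pi2-\varepsilon,\pm e_y).\tag{2.3}
$$
Each $c_i$ is in the chronological past of each $r_j$ on the boundary. For $\varepsilon>0$, (2.2) gives
$$
V_1\subset\{-\tfrac\pi2<\tau<0,\ x<t<-|y|\}.\tag{2.4}
$$
Rotation by $\pi$ in the $(x,y)$-plane maps $V_1$ onto $V_2$. Hence $V_1$ and $V_2$ are nonempty and disjoint.

## 3 A slice on which the disconnected surface is minimal

In this section the metric is $g_0$. The goal is the flux of Proposition (8). The slice consists of four caps and a middle piece, and we begin with the caps. The first lemma is known, see [13].

**(2) Lemma.** *A section $X=X_0+\lambda(X_0)Z$ of a cone is isometric to $\mathbb H^{d-1}$ by projection along the generators. It is extremal if and only if $\Delta\lambda=(d-1)\lambda$.*

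*Proof.* As $Z$ is null and orthogonal to $X_0$, one has $dX\cdot dX=dX_0\cdot dX_0$. The mean curvature vector is $\Delta X-(d-1)X$, and $\Delta X_0=(d-1)X_0$. ∎

Define
$$
P(y)=a(1+y^2)^{-(d-1)/2},\qquad F(y)=P(y)+(d-1)\,a\,y\int_0^y(1+v^2)^{-(d+1)/2}\,dv,
$$
where $a=F(0)>0$ is fixed by $F'(+\infty)=1$. Then $F$ is even, $F(y)-|y|$ decreases to $0$ as $|y|\to\infty$, and
$$
F-yF'=P,\qquad(1+y^2)F''=(d-1)P.\tag{3.1}
$$
It follows that $(F'^2+P^2)'=2F''(F'-yP)$ and $(F'-yP)'=(d-2)P>0$. So $F'^2+P^2$ increases strictly for $y>0$, with limit $1$. Therefore
$$
F'^2+P^2<1,\quad\text{and in particular }a<1.\tag{3.2}
$$

For $0\le\delta\le\pi/4$ let $N_\delta$ be the cone of $(-\pi/2+\delta,-e_x)$.

**(3) Lemma.** *The hypersurface $Y=\{t=-F(y)\}$ is spacelike, and $\Gamma_\delta=N_\delta\cap Y$ is an extremal section of $N_\delta$. On $N_\delta\cap\{t\le-F(y)\}$ one has*
$$
-\tfrac\pi2<\tau<0,\qquad x\le t<-|y|,\qquad s>|y|,\tag{3.3}
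$$
*and $x=t$ holds there only if $\delta=0$.*

*Proof.* By (2.1), the gradient of $t+F(y)$ has square $-1+F'^2+P^2<0$ on $Y$.

On $N_\delta$ the function $y$ is constant along the generators, and $t=t(X_0)-\lambda\cos\delta$. So $\Gamma_\delta$ is the section $\lambda=(t(X_0)+F(y))/\cos\delta$. On $\mathbb H^{d-1}$ one has $\Delta y=(d-1)y$ and $|\nabla y|^2=1+y^2$. Hence $\Delta F(y)=(d-1)F(y)$ by (3.1), and (2) applies.

On $N_\delta$ the condition $t<0$ forces $-\pi/2<\tau<0$. The assertions on $x$ then follow from (2.2). Finally $s^2=1+x^2-t^2+y^2+|z|^2>y^2$. ∎

**(4) Lemma.** *For $0<\varepsilon<\pi/4$ there is an extremal section $\gamma_1$ of $N_\varepsilon$ which ends on the edge of $V_1$ and satisfies $t<-F(y)$.*

*Proof.* The boundary generators of $N_\varepsilon$ are labelled by the sphere at infinity of $\mathbb H^{d-1}$. The point where a generator leaves $\hat J^-(r_j)$ is given by the linear equation $X\cdot Z(r_j)=0$. Hence the edge of $V_1$ is a cut $\cot D=\varphi$, where $\varphi$ is the maximum of two smooth functions on that sphere.

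The Poisson integral provides a solution of $\Delta\lambda=(d-1)\lambda$ such that $\sigma\lambda$ has the continuous boundary values $\varphi$. It defines $\gamma_1$. Since $1/\sigma$ is a positive solution of the same equation, $\sigma\lambda$ obeys the maximum principle. The section $\Gamma_\varepsilon$ ends on the cut $t=-|y|$, which by (2.4) is strictly later than the edge of $V_1$. So $\gamma_1$ is strictly earlier than $\Gamma_\varepsilon$. ∎

Let $A_1$ be the part of $N_\varepsilon$ to the past of $\gamma_1$. Its trace on the boundary is the past boundary of $V_1$, which is a Cauchy surface of $V_1$. For $0\le\varepsilon\le\pi/4$ define the cap
$$
C_1=\bigcup_{0\le\delta\le\varepsilon}\Gamma_\delta\ \cup\ \big(N_\varepsilon\cap\{t\le-F(y)\}\big).
$$
Its boundary in $M$ is $\Gamma_0$. Rotation by $\pi$ in the $(x,y)$-plane yields $\gamma_2,A_2,C_2$. The caps $C_3,C_4$ are obtained from the cap with $\varepsilon=0$ by the rotations through $\pm\pi/2$.

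We turn to the middle piece. Let $r,\theta$ be polar coordinates in the $(x,y)$-plane, and put $R^2=s^2-|z|^2=1+r^2-t^2$. Where $s>|z|$,
$$
g_0=-dt^2-dR^2+dr^2+r^2d\theta^2+R^2g_{\mathbb H^{d-2}} .
$$
Put $b=a(1+(d-1)a^2)^{-1/2}$, and define $G$ on $[0,\infty)$ by
$$
G(r)=b\sqrt{1+(d-1)r^2}\quad(r\le a),\qquad G\Big(\sqrt{F(v)^2+v^2}\Big)=F(v)\quad(v\ge0).
$$
Both formulas give $G(a)=a$ and $G'(a)=(d-1)b^2$, so $G$ is $C^1$. Moreover $G(r)\ge r$ exactly for $r\le a$. Set
$$
\Pi=\{(x,y):|x|,|y|\le G(r)\},\qquad\Omega=\{t=-G(r),\ (x,y)\in\Pi,\ -\tfrac\pi2<\tau<0\}.
$$
Thus $\Omega\cong\Pi\times\mathbb H^{d-2}$. The domain $\Pi$ is bounded by the curve $\mathfrak a(v)=(-F(v),v)$, $v\in\mathbb R$, and its three rotated copies. So the boundary of $\Omega$ consists of the boundaries of the four caps. Let $q$ be the point of $\Omega$ with $\omega=0$. Its time is $\tau_q=-\arcsin b$.

The **weighted metric** on $\Pi$ is $R^{2(d-2)}$ times the metric induced on the first factor of $\Omega$. The function $\mu=rR^{d-2}$ increases with $r$ and equals $a$ at $r=a$.

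**(5) Lemma.** *$\Omega$ is spacelike. The weighted metric has the form $n(\mu)^2d\mu^2+\mu^2d\theta^2$, where*
$$
n>n_0\ \text{ for }\mu<a,\qquad n\le n_0\ \text{ for }\mu\ge a,\qquad n_0=(1+(2d-3)a^2)^{-1/2}.
$$
*The unit tangent of $\mathfrak a$ has an angular component of size $a/\mu$.*

*Proof.* For $r\le a$ one has $R^2=1-b^2+(1-(d-1)b^2)r^2$. Hence $G'^2<(d-1)b^2$ and $R'^2<1-(d-1)b^2$. So the radial direction is spacelike.

Along $\mathfrak a$ one has $R^2=1+v^2$. The unweighted line element is $dv/R$, and $r|d\theta|=P\,dv/r$. So the angular component of the unit tangent is $PR/r=a/\mu$. For $r>a$ this is less than $1$, and the radial direction is spacelike there as well.

Consider the Lorentzian surface with coordinates $(t,r)$. By (2.1),
$$
\nabla\log\mu=(d-1)t\,\partial_t+\big(r^{-1}+(d-1)r\big)\partial_r ,
$$
$$
r^2g_0(\nabla\log\mu,\nabla\log\mu)=1+r^2\big((d-1)^2-(d-2)^2R^{-2}\big).\tag{3.4}
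$$
The quantity $1/n$ is $r$ times the derivative of $\log\mu$ along the unit tangent of the profile $t=-G(r)$.

For $r<a$ this profile is an integral curve of $\nabla\log\mu$, so $n^{-2}$ equals (3.4). As $R<1$ there, $n^{-2}<n_0^{-2}$. For $r\ge a$, the reversed Cauchy–Schwarz inequality for spacelike vectors of a Lorentzian plane shows that $n^{-2}$ is at least (3.4). As $R\ge1$ there, $n^{-2}\ge n_0^{-2}$. ∎

**(6) Lemma.** *There are $\delta_0>0$ and a function $\psi$ on $\Pi$, invariant under rotation by $\pi$, with the following properties in the weighted metric. It is $1$-Lipschitz along paths in $\Pi$, and $(1-\delta_0)$-Lipschitz along paths in $\{r\le a/4\}$. On each of the four boundary curves it is a signed arclength.*

*Proof.* Multiply the weighted line element by a smooth radial factor with values in $[1-\delta_0,1]$, equal to $1-\delta_0$ for $r\le a/4$ and to $1$ for $r\ge a/2$. If the factor is $C^1$-close to $1$, the new metric again has the form and the properties stated in (5). We keep the letters $n,\mu$ for it. Put
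$$
\psi=\operatorname{sign}(xy)\operatorname{dist}\big(\,\cdot\,,\{xy=0\}\big),
$$
where the distance is measured by paths in $\Pi$ with the new metric. It remains to show that for $v>0$ the arc of $\mathfrak a$ from $\mathfrak a(v)$ to $\mathfrak a(0)$ is a shortest path to the axes.

Let $\mathfrak a(v)$ have radius $\mu_1$ and make the angle $\theta_1<\pi/4$ with the nearest axis. The axes meet $\Pi$ only in $\{\mu\le a\}$. So a path in $\Pi$ from $\mathfrak a(v)$ to the axes has a minimal radius $\nu\le a$. By the Cauchy–Schwarz inequality its length is at least
$$
L(\nu)=\nu\theta_1+\int_\nu^{\mu_1}n\sqrt{1-\nu^2/\mu^2}\,d\mu .
$$
Put $p_\nu(\mu)=\nu\mu^{-1}(\mu^2-\nu^2)^{-1/2}$ for $\mu>\nu$, and $p_\nu=0$ otherwise. By the last assertion of (5), $\theta_1=\int_0^{\mu_1}np_a\,d\mu$, and the arc has length $L(a)$. For $0<\nu<a$,
$$
-L'(\nu)=\int_0^{\mu_1}(n-n_0)(p_\nu-p_a)\,d\mu+n_0\Big(\arccos\frac\nu{\mu_1}-\arccos\frac a{\mu_1}\Big)\ge0 .
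$$
Indeed, both factors of the integrand are nonnegative for $\mu<a$ and nonpositive for $\mu>a$. Hence $L(\nu)\ge L(a)$. ∎

**(7) Lemma.** *For $0\le\varepsilon\le\pi/4$ the set $\Sigma_\varepsilon=\Omega\cup C_1\cup\dots\cup C_4$ is a slice. No point of $\Sigma_\varepsilon\setminus\{q\}$ is causally related to $q$.*

*Proof.* By (3.3) the caps are disjoint, and they meet $\Omega$ only along its boundary. So $\Sigma_\varepsilon$ is a closed connected set composed of spacelike and null $C^1$ pieces. Up to rotation, these are joined along $\Gamma_0$ and $\Gamma_\varepsilon$.

Let $u=u_{-e_x}$. The nonzero normals of a junction which are not timelike form two opposite quadrants. The first contains the spacelike normals with $du>0$ and the past-directed generator of the cone. The second contains the spacelike normals with $du<0$. At $\Gamma_0$ the cap leaves into the first quadrant. The piece $\Omega$, on which $x\ge t$, leaves into the second. At $\Gamma_\varepsilon$ the null piece leaves into the first and the spacelike piece into the second.

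So the projection along $\partial_\tau$ maps adjacent pieces to opposite sides of their junction. It is therefore a local homeomorphism from $\Sigma_\varepsilon$ to the open hemisphere. It is proper, since $\tau$ is bounded, and hence a homeomorphism. The resulting function $T$ is continuous, and its gradient has norm at most $1$ on every piece. Thus $T$ is $1$-Lipschitz. Near $\omega=0$ its Lipschitz constant is less than $1$, which gives the last assertion. ∎

By a **flux** on a slice we mean an additive functional $\Phi$ on compact oriented Lipschitz $(d-1)$-surfaces which locally has the form $\Phi(S)=\int_S\pi^*\upsilon$. Here $\pi$ is a Lipschitz map into a $(d-1)$-manifold with volume form $\upsilon$. By subdivision and Stokes' theorem for Lipschitz chains, a flux vanishes on boundaries.

**(8) Proposition.** *For $0<\varepsilon<\pi/4$ there is a flux $\Phi$ on $\Sigma_\varepsilon$ such that*

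- (a) *$|\Phi(S)|\le\operatorname{area}(S)$ for all $S$;*
- (b) *$|\Phi(S)|\le(1-\delta_0)\operatorname{area}(S)$ for $S\subset\Omega\cap\{r\le a/4\}$;*
- (c) *$\Phi(S)=\operatorname{area}(S)$ for $S\subset\gamma_1\cup\gamma_2$, oriented as the boundary of $A_1\cup A_2$.*

*Proof.* On $\Omega$ use the map to $\mathbb R\times\mathbb H^{d-2}$ given by $\psi$ and the second projection. The volume form of $\mathbb H^{d-2}$ has norm $R^{2-d}$ on $\Omega$. Hence (6) gives (a) and (b) on $\Omega$. It also shows that on each component of $\partial\Omega$ the flux equals the area up to a constant sign.

The spacelike part of a cap is foliated by the surfaces $\Gamma_\delta$. Being extremal, they are minimal in $Y$. So their unit normal field is divergence free, and projection along its flow lines defines a flux locally. On the null part of a cap use the projection along the generators onto $\mathbb H^{d-1}$.

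Both of these fluxes satisfy (a), and both equal the area on the junctions. Choose their signs to match. Near a junction the projections onto it from the two sides then combine to one Lipschitz map, so a flux on $\Sigma_\varepsilon$ results.

By (2), this flux equals the area on $\gamma_1$ up to sign. The sign on $\gamma_2$ is the same, since the construction is invariant under rotation by $\pi$. A choice of the overall sign gives (c). ∎

## 4 Time advance out of a gravitational wave

Here we show, in Proposition (12), that a nearly vacuum perturbation localized near one light ray can advance the scattering.

Let $e\in\mathbb R^d$ be the unit vector along the $z_1$-axis. Consider
$$
\Lambda=\{(\tau,\ \sin(\tau-\tau_q)\,e):\tau\in\mathbb R\}\subset\bar M .
$$
This is a light ray through $q$ which is reflected at the boundary, and it is $\iota$-invariant. Let $p$ be its point with $\tau=0$. For $\varepsilon=0$ the points (2.3) have the null vectors
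$$
Z_{1,2}=(0,-1;\mp e_x),\qquad Z_{3,4}=(0,1;\pm e_y).
$$
They are orthogonal to $p$, and their only linear relation is $\sum_jZ_j=0$. The null rays $p+\lambda Z_j$, $\lambda\ge0$, join $p$ to the four points.

**(9) Definition.** The **delay** of a bounded continuous symmetric tensor $H$ is
$$
\mathcal T(H)=\sum_{j=1}^4\mathcal T_j(H),\qquad\mathcal T_j(H)=\int_0^\infty H_{p+\lambda Z_j}(Z_j,Z_j)\,d\lambda .
$$

Along each ray $|Z_j|\le C\rho\le C/(1+\lambda)$. Hence $|\mathcal T(H)|\le C\sup|H|$.

**(10) Lemma.** *Let $H$ be smooth with $|H|\le C\rho^d$ and $\mathcal T(H)<0$. There is $\varepsilon_0>0$ such that, for all small $\eta>0$ and $0<\varepsilon\le\varepsilon_0\eta$, the scattering region of the points (2.3) in the metric $g_0+\eta H$ has interior points.*

*Proof.* Choose $\xi\in T_pM$ with $\xi\cdot Z_j=\frac12\mathcal T_j-\frac18\mathcal T$ for all $j$. This is possible because the right sides add up to zero. Then $\xi\cdot Z_j>\frac12\mathcal T_j$.

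Parametrize the $j$-th ray as $\alpha(v)$, with $dv=\rho^2d\lambda$. It becomes a compact null geodesic of $\bar g$ which meets the boundary transversally. The tensor $\bar H=\rho^2H$ is continuous on $\bar M$, and $\int\bar H(\dot\alpha,\dot\alpha)\,dv=\mathcal T_j$. Take a $C^1$ field $\xi_j$ along $\alpha$ which equals $\xi$ at $p$, is a multiple of $\partial_\tau$ at the other end, and satisfies
$$
\frac d{dv}\,\bar g(\xi_j,\dot\alpha)=-\tfrac12\bar H(\dot\alpha,\dot\alpha)-\delta .
$$
For small $\delta>0$ one has $\bar g(\xi_j,\dot\alpha)>0$ at the boundary. So there $\xi_j$ points to the future for the two incoming rays, and to the past for the two outgoing rays.

Displace $\alpha$ by $\eta\xi_j$ with the exponential map of $\bar g$. The tangent of the new curve has square $-2\delta\eta+o(\eta)$ in the metric $\bar g+\eta\bar H$, uniformly in $v$. We obtain four timelike curves from one bulk point to the boundary. The incoming ones start later than $-\pi/2$ and the outgoing ones end earlier than $\pi/2$, each by a fixed positive multiple of $\eta$. The claim follows. ∎

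For $m$ near $-e$ choose smooth orthonormal fields $e_1(m),e_2(m)$ tangent to $S^{d-1}$ which equal $e_x,e_y$ at $m=-e$. For $\kappa>0$ put
$$
Z=Z(-\tfrac\pi2+i\kappa,m)=(i\sinh\kappa,-\cosh\kappa;m),\qquad E=(0,0;e_1+ie_2),
$$
$$
h_{\kappa,m}=\frac{\vartheta\otimes\vartheta}{(X\cdot Z)^{d+2}},\qquad\vartheta=(X\cdot Z)\,E\cdot dX-(X\cdot E)\,Z\cdot dX .
$$
All products are complex bilinear.

**(11) Lemma.** *The tensor $\rho^{2-d}h_{\kappa,m}$ is smooth on $\bar M$ and $2\pi$-periodic in $\tau$, and $\mathcal Lh_{\kappa,m}=0$.*

*Proof.* The form $\bar\vartheta=\rho^2\vartheta$ arises from $\vartheta$ on replacing $X$ by $\rho X$, so it is smooth on $\bar M$. By (2.2),
$$
h_{\kappa,m}=\rho^{d-2}\,\frac{\bar\vartheta\otimes\bar\vartheta}{(\omega\cdot m+\sin(\tau-i\kappa))^{d+2}} .\tag{4.1}
$$
The denominator has no zero, because $\sin(\tau-i\kappa)\notin[-1,1]$.

Replace $-\pi/2+i\kappa$ by a real time $\tau'$. Near a point with $X\cdot Z\neq0$ there are Poincaré coordinates, with radial coordinate $\zeta$, in which $X\cdot Z=\pm1/\zeta$ and $X\cdot E=(x_1+ix_2)/\zeta$. The tensor becomes $\pm\zeta^{d-2}(dx_1+i\,dx_2)^2$. This is the standard solution of $\mathcal Lh=0$ with constant traceless boundary stress tensor. At each point $\mathcal Lh$ is meromorphic in $\tau'$, so it vanishes for complex $\tau'$ too. ∎

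**(12) Proposition.** *Let $\mathcal N$ be an $\iota$-invariant neighbourhood of $\Lambda$ in $\bar M$, and let $\delta>0$. There is a real symmetric tensor $h$, supported in $\mathcal N$ and $2\pi$-periodic in $\tau$, such that $\rho^{2-d}h$ is smooth on $\bar M$ and*
$$
\mathcal T(h)=-1,\qquad|\mathcal Lh|\le\delta\rho^{d+1}.
$$

*Proof.* (a) A boost in the $(s,z_1)$-plane fixes the $Z_j$ and moves $p$ to $(1,0;0)$. It extends to a diffeomorphism of $\bar M$ which commutes with $\iota$, so it changes $\rho$ and all norms by bounded factors. We may therefore assume that $p=(1,0;0)$ and $\Lambda=\{\omega=\sin\tau\,e\}$.

(b) Now $p\cdot E=0$ and $p\cdot Z=-i\sinh\kappa$. Along the $j$-th ray, $\vartheta(Z_j)=(p\cdot Z)(Z_j\cdot E)$ is constant. Integrating $(p\cdot Z+\lambda Z_j\cdot Z)^{-d-2}$ gives
$$
\mathcal T(h_{\kappa,m})=\frac{(-i\sinh\kappa)^{1-d}}{d+1}\sum_{j=1}^4\frac{(Z_j\cdot E)^2}{Z_j\cdot Z}.\tag{4.2}
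$$
At $\kappa=0$ and $m=-e$, each of the four summands equals $-1$. Let $\phi\ge0$ be a smooth function of integral one on $S^{d-1}$, supported close to $-e$, and set
$$
h_\kappa=\operatorname{Re}\Big[(-i\sinh\kappa)^{d-1}\int\phi(m)\,h_{\kappa,m}\,dm\Big].
$$
Then $\mathcal Lh_\kappa=0$, and $\mathcal T(h_\kappa)$ has a negative limit as $\kappa\to0$.

(c) Consider a point $(\tau,\omega)\in\bar M$ outside the set
$$
\Lambda'=\{\omega=-\sin\tau\,m:\ m\in\operatorname{supp}\phi\}.
$$
For each $m\in\operatorname{supp}\phi$, either $\omega\cdot m+\sin\tau\ne0$, or the function $m\mapsto\omega\cdot m$ has nonzero gradient on the sphere. In the second case use $\omega\cdot m$ as a local coordinate. Repeated integration by parts reduces the negative power in (4.1) to a logarithm, which is integrable uniformly in $\kappa$.

The same applies to derivatives in $(\tau,\omega)$. Hence, outside any $\iota$-invariant neighbourhood of $\Lambda'$,
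$$
|h_\kappa|_2\le C\kappa^{d-1}\rho^d .\tag{4.3}
$$

(d) Take an $\iota$-invariant function $\chi\in C^\infty(\bar M)$ which is supported in $\mathcal N$ and equals $1$ near $\Lambda$. Choose $\operatorname{supp}\phi$ so small that $\chi=1$ near $\Lambda'$. One has $|\nabla\chi|+|\nabla^2\chi|\le C\rho$. Since $\mathcal Lh_\kappa=0$, (4.3) yields
$$
|\mathcal L(\chi h_\kappa)|\le C\kappa^{d-1}\rho^{d+1},\qquad\mathcal T(\chi h_\kappa)=\mathcal T(h_\kappa)+O(\kappa^{d-1}).
$$
For small $\kappa$, the tensor $h=\chi h_\kappa/|\mathcal T(\chi h_\kappa)|$ has the required properties. ∎

## 5 Matter enforcing the null curvature condition

We now construct, in Proposition (16), a perturbation which satisfies the linearized null curvature condition strictly along $\Lambda$. It decreases no areas on the slices away from $q$.

Call a smooth symmetric tensor $H$ **admissible** if it is $2\pi$-periodic in $\tau$, satisfies $|\nabla^jH|\le C_j\rho^d$ for all $j$, and obeys, for some $c>0$,
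$$
\mathcal LH(\ell,\ell)\ge c\,|H|_2^2\qquad\text{for all $g_0$-null $\ell$ with }|\ell|=1.\tag{5.1}
$$

**(13) Lemma.** *If $H$ is admissible, then $g=g_0+\eta H$ obeys the null curvature condition for all small $\eta>0$.*

*Proof.* One has $\operatorname{Ric}(g)+d\cdot g=\eta\mathcal LH+O(\eta^2|H|_2^2)$ uniformly on $M$. A $g$-null unit vector $\ell'$ lies within $O(\eta|H|)$ of a $g_0$-null unit vector $\ell$. Hence
$$
\operatorname{Ric}(g)(\ell',\ell')=\eta\,\mathcal LH(\ell,\ell)+O(\eta^2|H|_2^2)\ge(c\eta-C\eta^2)|H|_2^2 .\qquad∎
$$

Let $O_0$ be the union of the two open boundary double cones with tips $(-\pi/2,\pm e_y)$ and $(0,\pm e_y)$, and put $O=\bigcup_{j\in\mathbb Z}\iota^jO_0$. Let
$$
U=\{(\tau,\omega)\in\bar M:\ (u_m,m)\in O\text{ for some }m\}
$$
be the open set swept out by the cones of the points of $O$.

**(14) Lemma.**

- (a) *$U$ contains the set $\{st>0,\ |y|<\max(|s|,|t|)\}$.*
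- (b) *$U$ does not meet the open subset $\{-\pi/2<\tau<0,\ t<-|y|,\ s>|y|\}$ of $M$, which contains $C_1\cup C_2$.*

*Proof.* (a) One of the numbers $\pm y$ lies strictly between $-t$ and $s$. The function $\tau'\mapsto X\cdot Z(\tau',\pm e_y)$ takes the values $t\pm y$ at $-\pi/2$ and $\pm y-s$ at $0$. So it vanishes at some $\tau'\in(-\pi/2,0)$. By (2.2), $X$ lies on the cone of a point $\iota^j(\tau',\pm e_y)\in O$.

(b) On this set $-3\pi/2<u_m<0$. So a point of it belonging to $U$ would lie on the cone of a point of $O_0$ or of $\iota^{-1}O_0$. In the first case it is in the future of a lower tip, which gives $t>-|y|$. In the second case it is in the past of an upper tip, which gives $s<|y|$. Both are excluded. The caps lie in the set by (3.3). ∎

Put $f(v)=e^{-1/v}$ for $v>0$ and $f(v)=0$ otherwise. Choose a smooth $\iota$-invariant function $o$ on the boundary with $0\le o\le1$ and $\{o>0\}=O$. Define
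$$
o_*=\max_m\,o(u_m,m),\qquad w=f(o_*).
$$
These functions are continuous on $\bar M$, and they are positive exactly on $U$. Set
$$
k=\int_{S^{d-1}}f\big(o(u_m,m)\big)\Big(\sigma_m^{d-2}-\frac{d-1}{d+1}\,\sigma_m^{d-1}\Big)\,du_m\otimes du_m\;dm .
$$

**(15) Lemma.** *The tensor $k$ is admissible and positive semidefinite, and it vanishes outside $U$. For null unit vectors $\ell$,*
$$
\mathcal Lk(\ell,\ell)\ge c\,\rho^{d+1}w^{3/2}.\tag{5.2}
$$

*Proof.* (a) We use the shock wave formula [14, 15]. For a smooth function $K$ on the space $\mathbb H^{d-1}$ of generators of a cone, and with the Dirac distribution $\delta$,
$$
\mathcal L\big(K\,\delta(X\cdot Z)(Z\cdot dX)^2\big)=\tfrac12\big((d-1)K-\Delta K\big)\,\delta(X\cdot Z)(Z\cdot dX)^2 .
$$
On the cone of $(\tau',m)$ one has $\delta(X\cdot Z)(Z\cdot dX)^2=\sigma_m^{-1}\delta(u_m-\tau')\,du_m^2$. So $k$ is a smooth superposition of such waves, with $K=\sigma^{d-1}-\frac{d-1}{d+1}\sigma^d>0$. From
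$$
\Delta\sigma^j=j(j+2-d)\sigma^j-j(j+1)\sigma^{j+2}
$$
one obtains $(d-1)K-\Delta K=(d-1)\sigma^d+d(d-1)\sigma^{d+1}(1-\sigma)$. As $\rho\le\sigma_m\le1$, it follows that
$$
\mathcal Lk\ge\rho^{d-1}\int f\big(o(u_m,m)\big)\,du_m\otimes du_m\,dm .\tag{5.3}
$$

(b) Up to a constant factor, $\ell=\rho(\partial_\tau+v)$ with $v$ a unit tangent vector of the hemisphere. Then $du_m(\ell)=\rho(1-\cos\alpha_m)$, where $\alpha_m$ is the angle between $v$ and the gradient of $D_m$. The point $m$ lies within distance $\alpha_m$ of the great circle tangent to $v$. Hence the set $\{m:\alpha_m\le\alpha\}$ has measure at most $C\alpha^{d-2}$.

The function $m\mapsto o(u_m,m)$ is uniformly Lipschitz. So it is at least $\frac45o_*$ on a ball of radius $c\,o_*$, and on this ball $f(o)\ge w^{5/4}$. Since $d\ge3$, one has $\alpha_m\ge c\,o_*^{(d-1)/(d-2)}$ on at least half of the ball. Therefore (5.3) gives $\mathcal Lk(\ell,\ell)\ge c\rho^{d+1}w^{5/4}o_*^N$ for some $N$. As $o_*^N\ge cw^{1/4}$, (5.2) follows.

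(c) From $\sin D_m\ge\rho$ one gets $|\nabla^jdu_m|\le C_j\rho$ and $|\nabla^j\sigma_m|\le C_j\sigma_m$. Moreover $\sin D_m$ is at least the sine of the angle between $m$ and $\omega$, so that $\int\sigma_m^{d-2}dm\le C\rho^{d-2}$. Finally $|f^{(j)}|\le C_jf^{4/5}$. Together these estimates give
$$
|\nabla^jk|\le C_j\rho^dw^{4/5}.
$$
Since $\rho^{2d}w^{8/5}\le\rho^{d+1}w^{3/2}$, condition (5.1) follows from (5.2). ∎

The radiation $k$ does not yet cover the part of $\Lambda$ near $q$. This part is covered by a conformal factor. Let $\Sigma_*$ be the union of the slices $\Sigma_\varepsilon$ for $0\le\varepsilon\le\pi/4$. It is a closed subset of $M$ contained in $\{-\pi/2\le\tau\le0\}$.

**(16) Proposition.** *Let $B$ be an open neighbourhood of $q$. There are an admissible tensor $k_1$ and a closed $\iota$-invariant neighbourhood $\mathcal N$ of $\Lambda$ in $\bar M$ such that*

- (a) *$\mathcal Lk_1(\ell,\ell)\ge c\rho^{d+1}$ on $\mathcal N$ for null unit vectors $\ell$;*
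- (b) *$\mathcal N$ and $\operatorname{supp}(k_1-k)$ meet the closure of $\Sigma_*$ in $\bar M$ only within $B$.*

*Proof.* For small $\delta>0$ let $Q$ be the set of points with $-\pi/2-\delta\le\tau\le\delta$ which are causally related to $q$. Within this slab $Q=\{X\cdot q\ge-1\}$. Since $-\pi/2<\tau_q<0$, the function $\rho$ has a positive lower bound on $Q$, uniformly for small $\delta$. So $Q$ is compact.

Put $Q_0=Q\cap\{-\pi/2\le\tau\le0\}$. By (14)(a), $Q\setminus Q_0\subset U$ if $\delta$ is small. By (7), $Q\cap\Sigma_*=\{q\}$.

Choose $\chi\ge0$ in $C_c^\infty(M)$ which is supported in the open slab and equals $1$ near $Q_0$. For $0<\nu\le1$ put
$$
\varphi=c_0\big(1+X\cdot q+\nu(s^2+t^2)\big),\qquad\beta_0=\chi\,f(\varphi),
$$
where $c_0>0$ is so small that $\varphi\le1/2$ on $\operatorname{supp}\chi$. As $\nu\to0$, the compact sets $\operatorname{supp}\chi\cap\{\varphi\ge0\}$ decrease to a subset of $Q$. Fix $\nu$ so small that $\operatorname{supp}\beta_0\cap\Sigma_*\subset B$ and that the compact set
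$$
Q_1=\operatorname{supp}d\chi\cap\{\varphi\ge0\}
$$
lies in $U$.

Null geodesics are straight lines, so $\nabla^2\varphi(\ell,\ell)=2c_0\nu(\ell_s^2+\ell_t^2)>0$ for null $\ell\ne0$. Also $f''\ge0$ on $(-\infty,1/2]$. Hence on $\operatorname{supp}\beta_0\setminus Q_1$,
$$
\mathcal L(-\beta_0g_0)(\ell,\ell)=\tfrac{d-1}2\nabla^2\beta_0(\ell,\ell)\ge c\,f'(\varphi)\ge c\,|\beta_0g_0|_2^2 .
$$
The last step uses $|f^{(j)}|^2\le C_jf^{8/5}\le C_jf'$ on $(-\infty,1/2]$.

Put $\beta=\sum_{j\in\mathbb Z}\beta_0\circ\iota^j$ and $k_1=k-\nu'\beta g_0$. By (5.2), $\mathcal Lk(\ell,\ell)$ has a positive lower bound on $Q_1$, and so does $\mathcal Lk_1(\ell,\ell)$ for small $\nu'>0$. Away from the $\iota$-images of $Q_1$, both summands of $k_1$ satisfy (5.1). Thus $k_1$ is admissible. Moreover $\mathcal Lk_1(\ell,\ell)>0$ on $U\cap M$ and on all $\iota$-images of $Q_0$.

On $\Lambda$ one has $y=0$. By (14)(a), $\Lambda$ is therefore covered by $U$ and the $\iota$-images of $Q_0$. Its boundary points lie in $U$, and near them $k_1=k$. So (5.2) and the compactness of $\Lambda$ modulo $\iota$ give (a) for a thin neighbourhood $\mathcal N$. The part of $\Lambda$ with $-\pi/2\le\tau\le0$ lies in $Q_0$. This gives (b) after a further shrinking of $\mathcal N$. ∎

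## 6 Bulk-only scattering with a disconnected entanglement wedge

**(17) Theorem.** *Let $d\ge3$. There are $\eta_0,\varepsilon_0>0$ and a smooth symmetric tensor $H$ on global $\mathrm{AdS}_{d+1}$, which is $2\pi$-periodic in $\tau$ and satisfies $|\nabla^jH|\le C_j\rho^d$ for all $j$, with the following property. For $0<\eta\le\eta_0$ and $0<\varepsilon\le\varepsilon_0\eta$, the metric $g=g_0+\eta H$ and the points (2.3) satisfy:*

- (a) *$g$ obeys the null curvature condition;*
- (b) *the configuration is bulk-only;*
- (c) *$\gamma_1$, $\gamma_2$ and $\gamma_1\cup\gamma_2$ are HRT surfaces for $V_1$, $V_2$ and $V_1\cup V_2$, respectively.*

*In particular $I(V_1:V_2)$ vanishes at order $1/G_N$, and the connected wedge theorem fails in bulk dimension $d+1$.*

*Proof.* Choose a relatively compact open neighbourhood $B$ of $q$ with $\bar B\cap\Sigma_*\subset\Omega\cap\{r<a/4\}$. Take $k_1$ and $\mathcal N$ from (16). With $h$ from (12), put
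$$
H=k_1+\big(1+|\mathcal T(k_1)|\big)h .
$$
Then $\mathcal T(H)\le-1$. The coefficient of $h$ does not depend on the number $\delta$ in (12). So by (16)(a) we can choose $\delta$ so small that $\mathcal LH(\ell,\ell)\ge c\rho^{d+1}$ on $\mathcal N$. From now on $H$ is fixed.

(a) As $|H|_2\le C\rho^d$, condition (5.1) holds on $\mathcal N$. Elsewhere $H=k_1$. Thus $H$ is admissible, and (13) applies.

(b) The conformal boundary is unchanged, so $V_1\cap V_2=\emptyset$ by (2.4). The scattering region has interior points by (10).

(c) By (16)(b), $H=k$ near the closure of $\Sigma_\varepsilon\setminus B$. There $g\ge g_0$ as quadratic forms, so every $g$-timelike vector is $g_0$-timelike. The compact part $\Sigma_\varepsilon\cap\bar B$ does not depend on $\varepsilon$, and it stays spacelike for small $\eta$. So future-directed $g$-timelike curves cross the graph $\Sigma_\varepsilon$ only from below to above. Hence $\Sigma_\varepsilon$ is a slice for $g$.

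By (14)(b), $g=g_0$ near $C_1\cup C_2$. So $\gamma_1$ and $\gamma_2$ remain extremal, and (8)(c) holds for the $g$-area.

Outside $B$, areas in $\Sigma_\varepsilon$ do not decrease on passing from $g_0$ to $g$. Inside $B$ they are multiplied by a factor of at least $1-\delta_0$ if $\eta$ is small. So (8)(a) and (8)(b) give
$$
|\Phi(S)|\le\operatorname{area}_g(S)\qquad\text{for every Lipschitz surface }S\subset\Sigma_\varepsilon .
$$

Let $\gamma$ be any of the surfaces $\gamma_1$, $\gamma_2$, $\gamma_1\cup\gamma_2$. Replace a compact part $S$ of $\gamma$ by a homologous surface $S'$ with the same boundary. Since $\Phi$ vanishes on boundaries,
$$
\operatorname{area}_g(S)=\Phi(S)=\Phi(S')\le\operatorname{area}_g(S').
$$
This is (1)(b). Condition (1)(a) holds with the regions $A_1$, $A_2$ and $A_1\cup A_2$. ∎

**(18) Remark.** The metric $\rho^2g$ is of class $C^{d-1}$ up to the boundary, and $\tau$ is a time function on $\bar M$ whose level sets are compact balls. So the spacetime is globally hyperbolic in the AdS sense and has simply connected slices.

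The requirement in (1)(b) that competitors agree with $\gamma$ near infinity is harmless here. Any other section of the null part of $C_i$ can be joined to $\gamma_i$ by a wall of null generators, and such a wall has zero area.

## 7 Final comments and outlook

The hypothesis $d\ge3$ enters decisively in (11). The polarization $E$ needs two directions transverse to the ray $\Lambda$, and $\Lambda$ is orthogonal to the plane of the scattering. In three bulk dimensions no such wave exists. Together with [2, 3], Theorem (17) shows that among the bulk dimensions at least three, the connected wedge theorem follows from the null curvature condition exactly in dimension three.

For a fixed metric the conclusion of (17) holds on a whole interval of values of $\varepsilon$. So the decision regions can be strictly enlarged without creating mutual information at order $1/G_N$.

The argument from quantum tasks for the theorem neglects the part of the boundary complementary to $V_1\cup V_2$. This gap is discussed in [3, 17], and [3] notes that the neglect is harder to justify above three dimensions. Our example is consistent with that reservation.

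We have imposed only the null curvature condition, which is the energy condition of the three-dimensional theorem. We do not claim that $g$ solves the Einstein equations of a specified matter model, or that it is dual to a state of a specified conformal field theory. The advance (4.2) is a vacuum effect, and matter serves only to absorb the cutoff and the nonlinear terms. It is therefore natural to ask whether the theorem already fails for solutions of the vacuum Einstein equations.
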